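# Optimal advance bids in Dundee for arbitrary decks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Litwack, Pikhurko and Pongnumkul determined the optimal advance bids in the card game Dundee when all card values are equally frequent. For an arbitrary deck and any number of rounds, we give an explicit real vector $\beta$ such that every optimal bid $a$ satisfies $\beta_i-3<a_i<\beta_i+1$, apart from one explicit family of ties. This determines the optimal bids exactly whenever $\beta$ is integral. We also prove that the remaining rounding problem is NP-hard when the deck is given in binary, which answers a question of those authors.

## 1. Introduction

A deck has $s_i\ge1$ cards of value $i$, for $i=1,\dots,v$, and $c=\sum s_i$ cards in all. It is shuffled uniformly. A *bid* is a vector $a\in\mathbb Z_{\ge0}^v$ with $|a|:=\sum a_i\le c$. The player names value $i$ at $a_i$ positions, naming at most one value per position, and wins if no position holds a card of the value named there. Let $P(a)$ be the probability of winning.

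Given $1\le m\le c$, a bid is *optimal* if it maximizes $P$ subject to $|a|=m$. The Advance Bid Problem [1, Problem 4] asks for the optimal bids.

### Previous results

Litwack, Pikhurko and Pongnumkul [1] completely solved the adaptive version of the game. For advance bids they solved the case $v=2$ and proved the following.

* If $v\ge3$ and $s_1=\dots=s_v$, the optimal bids are those whose entries differ by at most one, with six extra ties when $s=(1,1,1)$ and $m=3$ [1, Theorem 5].
* For any deck, some optimal bid has $a_i\le a_j$ whenever $s_i>s_j$, and $|a_i-a_j|\le1$ whenever $s_i=s_j$ [1, Lemma 13].

They tabulated the case $v=3$, $m=c\le11$ by computer, and reported having no conjecture for general decks. They asked whether an optimal bid can be found in time polynomial in $v\max_i\log s_i$, or even in $c$. The same permanents had been studied by Chung, Diaconis, Graham and Mallows [2] in connection with card guessing. I know of no later progress on the Advance Bid Problem.

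### New results

From now on $v\ge3$. For real $\tau\ge\min_j s_j$ put
$$K(\tau)=\sum_j\max\Big(1,\frac{s_j}\tau\Big)-1,\qquad \mu(\tau)=K(\tau)\sum_j(\tau-s_j)_+ .$$
The function $\mu$ is the product of the positive nondecreasing function $\tau K(\tau)$ and the strictly increasing function $\sum_j(1-s_j/\tau)_+$. It increases continuously from $0$ to $\infty$. Define $T$, $K$ and the *ideal bid* $\beta$ by
$$\mu(T)=m,\qquad K=K(T),\qquad \beta_i=K\,(T-s_i)_+ .$$
Thus $\sum\beta_i=m$ and $K\ge v-1$. If $m\ge(v-1)(v\max_j s_j-c)$, then $K=v-1$ and
$$\beta_i=\frac{m+(v-1)c}{v}-(v-1)s_i .$$

Suppose that $v=3$, $m=c$, and the values can be named $i,k,l$ so that $s_l=s_i+s_k-1$. Then $\beta_j=c-2s_j$ for all $j$, and $\beta_l=1$. For each such naming, call the bid $\beta+e_i-e_l$ *exceptional*, where $e_j$ denotes a unit vector. There are no other exceptional bids.

**Theorem 1.** *For every deck with $v\ge3$ and every $m$, each non-exceptional optimal bid $a$ satisfies*
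$$\beta_i-3<a_i<\beta_i+1\qquad\text{for all }i,$$
*and $|a_i-a_j|\le1$ whenever $s_i=s_j$. All exceptional bids are optimal.*

For regular decks this recovers [1, Theorem 5]. It also gives exact answers for many other decks.

**Corollary 2.**

(a) *If $\beta$ is integral, the optimal bids are $\beta$ and the exceptional bids, if any. In particular, if $m=c\ge(v-1)\max_j s_j$, then*
$$a_i=c-(v-1)s_i$$
*is optimal, and it is the only optimal bid when $v\ge4$.*

(b) *If $v=3$, $m=c$ and $s_3>s_1+s_2$, the optimal bids are the integer vectors $(a_1,c-a_1,0)$ with $x-1\le a_1\le x$, where $x=(c+1)s_2/(s_1+s_2)$.*

Together, (a) and (b) solve the game with $m=c$ for all decks with three values. As another example, remove one ace from a standard deck and play all 51 rounds. The unique optimal bid names the ace 15 times and every other value 3 times.

**Theorem 3.**

(a) *All optimal bids, up to permuting values of equal multiplicity, can be listed in time $2^{O(\min(v,\,c^{1/3}))}c^{O(1)}$.*

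(b) *If the $s_i$ are given in binary, finding one optimal bid is NP-hard, even for $m=c$. Hence no algorithm runs in time polynomial in $v\max_i\log s_i$ unless $\mathrm P=\mathrm{NP}$.*

Whether there is an algorithm polynomial in $c$ remains open. I also do not know the best constant in place of $3$ in Theorem 1. An example in Section 4 shows that $4/3$ is too small.

## 2. Preliminaries

The number $c!\,P(b)$ is the permanent of the $0/1$ matrix that records which cards (columns) are allowed at which positions (rows). Hall's theorem gives
$$P(b)>0\iff b_j+s_j\le c\ \text{ for all }j. \tag{1}$$
This also holds for decks in which some $s_j=0$.

For $\omega_1,\dots,\omega_{n-2}\in\mathbb R^n_{\ge0}$, consider the symmetric bilinear form
$$Q(x,y)=\operatorname{per}(x,y,\omega_1,\dots,\omega_{n-2}).$$
The Alexandrov–Fenchel inequality for permanents (see [3, 4]) states that
$$Q(x,w)^2\ge Q(x,x)\,Q(w,w)\qquad(x\in\mathbb R^n,\ w\in\mathbb R_{\ge0}^n). \tag{2}$$

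**Lemma 4.** *Suppose $w\ge0$, $Q(w,w)>0$ and $Q(x,w)=0$. Then $Q(x,x)\le0$, with equality only if $Q(x,\cdot)=0$.*

*Proof.* By (2), $Q$ is negative semidefinite on the $Q$-orthogonal complement of $w$. If $Q(x,x)=0$, then $x$ is orthogonal to that complement as well as to $w$. ∎

The next lemma is a version for permanents of the "supercritical" equality case of Shenfeld and van Handel [5]. We give a direct proof.

**Lemma 5.** *If $Q(\omega_t,\omega_t)>0$ for every $t$, then $Q$ is nondegenerate.*

*Proof.* Let $f_0=z_1\cdots z_n$ and $f_t=\partial_{\omega_t}f_{t-1}$, so that $Q(x,y)=\partial_x\partial_yf_{n-2}$. We use two standard facts about real stable polynomials [6]. A derivative in a nonnegative direction is real stable or zero. The restriction to a real line with nonnegative direction is real-rooted or zero.

Suppose that $\partial_xf_t=0$ but $\partial_xf_{t-1}\ne0$. Put $f=f_{t-1}$ and $w=\omega_t$. Since $Q(w,w)>0$, we have $\partial_w^3f\neq0$. Choose a real point $z$ at which neither $\partial_xf$ nor $\partial_w^3f$ vanishes. As $\partial_x\partial_wf=0$,
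$$f(z+\xi w+\eta x)=A(\xi)+B(\eta),\qquad \deg A\ge3,\quad \deg B\ge1 .$$
Thus $A+\lambda$ is real-rooted for an unbounded set of real $\lambda$. This is impossible: for large $|\lambda|$ it has at most two real roots, counted with multiplicity.

Consequently $Q(x,\cdot)=0$ implies $\partial_xf_0=0$, and so $x=0$. ∎

## 3. The key inequality

Let $b$ be a bid with $|b|<c$ and $P(b)>0$. The *label* $\ell(t)$ of a position $t$ is the value named there, or $0$ if none is named. Fix a position $*$ with label $0$. Let $p_j$ be the probability that $*$ holds value $j$, given that $b$ wins, and put $p_0=0$. Then
$$P(b+e_j)=(1-p_j)P(b). \tag{3}$$

Suppose for a moment that $|b|=c-1$, that $b$ is supported on $\{i,k\}$, and that $P(b+e_i)>0$. When $b+e_i$ wins, all cards of value $k$ lie at the $b_i+1$ positions where $i$ is named. By symmetry,
$$\frac{p_k}{1-p_i}=\frac{s_k}{b_i+1}. \tag{4}$$
Our main tool extends (4), as an inequality, to general bids.

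Assume that $b_j+s_j<c$ for all $j$. Applying (1) to the decks $s-e_j$ shows that $p_1,\dots,p_v>0$. Fix a value $k$ and one card $\gamma$ of that value. Let $B$ be the matrix of $b$ with row $*$ and column $\gamma$ deleted, and denote its rows by $\omega_t$. For $t\ne u$, let $Q_{tu}(x,y)$ be the permanent of $B$ with rows $t,u$ replaced by $x,y$, divided by $\operatorname{per}B>0$.

**Lemma 6.** *Let $I$ be the set of positions other than $*$ whose label is not $k$, and put $q_t=p_k/(1-p_{\ell(t)})$. Then*
$$s_k\le\sum_{t\in I}q_t+\max_{t\in I}q_t .$$
*If equality holds, then all $q_t$ with $t\in I$ are equal, and $Q_{tu}$ is degenerate whenever $t,u\in I$ have different labels.*

*Proof.* All indices range over $I$, which is nonempty. Let $R_{ut}$ be the permanent of $B$ with row $u$ replaced by $\omega_t$, divided by $\operatorname{per}B$. Define $d_u>0$ in the same way, with the all-ones vector $\mathbf 1$ in place of $\omega_t$. Put $\sigma_t=\sum_uR_{ut}$, so that $\sigma_t\ge R_{tt}=1$.

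Let $W=c!\,P(b)$, so that $\operatorname{per}B=Wp_k/s_k$. Give $*$ the label of $t$, and count the winning orderings according to the position of $\gamma$. This gives $W(1-p_{\ell(t)})=(1+\sigma_t)\operatorname{per}B$, that is,
$$\sigma_t=\frac{s_k-q_t}{q_t}. \tag{5}$$

For $t\ne u$, the vector $x_{tu}=d_t\omega_t-d_u\omega_u$ satisfies $Q_{tu}(x_{tu},\mathbf 1)=d_td_u-d_ud_t=0$. Lemma 4 gives $Q_{tu}(x_{tu},x_{tu})\le0$, which reads
$$d_t^2R_{ut}+d_u^2R_{tu}\le2d_td_u. \tag{6}$$
This also holds when $t=u$.

The matrix $(R_{ut}/\sigma_t)$ is column-stochastic. Hence there is a nonzero vector $\nu\ge0$ with $\sum_tR_{ut}\nu_t=\sigma_u\nu_u$ for every $u$. Multiply (6) by $\nu_t\nu_u/(2d_t^2d_u^2)$, sum over $t$ and $u$, and apply Cauchy–Schwarz:
$$\sum_u\sigma_u\frac{\nu_u^2}{d_u^2}\le\Big(\sum_u\frac{\nu_u}{d_u}\Big)^2\le\Big(\sum_u\sigma_u\frac{\nu_u^2}{d_u^2}\Big)\sum_u\frac1{\sigma_u}.$$
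By (5), all $q_t<s_k$, and therefore
$$1\le\sum_t\frac1{\sigma_t}=\sum_t\frac{q_t}{s_k-q_t}\le\frac{\sum_tq_t}{s_k-\max_tq_t}.$$
This proves the inequality.

If equality holds, the last step forces all $q_t$ to be equal. Equality in Cauchy–Schwarz forces all $\nu_u>0$, so (6) is always an equality. By Lemma 4, $x_{tu}$ is in the kernel of $Q_{tu}$. It is nonzero when the labels differ, because $\omega_t$ and $\omega_u$ then have different supports. ∎

## 4. Proof of Theorem 1

The definitions give $(K(\tau)+1)\tau=c+\mu(\tau)/K(\tau)$. Equivalently,
$$\tau-\frac{c-m}{K(\tau)+1}-\frac m{K(\tau)}=\frac{\mu(\tau)-m}{K(\tau)(K(\tau)+1)}. \tag{7}$$
In particular,
$$T=\frac{c-m}{K+1}+\frac mK,\qquad m\le KT\le c. \tag{8}$$
In Steps 1–5, $a$ is an arbitrary non-exceptional optimal bid, $S$ is its support, and $z=a-\beta$. Since $\sum_j(c-s_j)\ge m$, (1) gives $P(a)>0$.

### Step 1: $a_j+s_j<c$ for every $j$

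Suppose $a_j=c-s_j$. Every bid with this $j$th entry wins with probability $1/\binom c{s_j}$. Choose $k\ne j$ with $s_k$ least. The bid $a'=a_je_j+(m-a_j)e_k$ is then also optimal. Put $b=a'-e_j$.

When $b$ wins, exactly one of the $s_j+1$ positions not labelled $j$ holds a card of value other than $j$. All admissible choices of this position and card are equally likely. Hence
$$\frac{p_j}{p_k}\ge\frac{s_j(c-s_j-s_k)}{s_k}\ge s_j(v-2)\ge1,$$
and the first inequality is strict if $m<c$.

By (3), optimality forces equality throughout. So $m=c$ and, after reordering the values, $s=(1,n,n)$ and $a=(2n,1,0)$. This bid is exceptional, a contradiction.

### Step 2: $z_i\le1$ for every $i$

It suffices to consider $i\in S$. Put $b=a-e_i$. By Step 1, Lemma 6 applies to $b$. By (3), $\rho_j:=p_j/p_i\ge1$ for all values $j$. Define
$$\Pi=\sum_{j=1}^v\rho_j,\qquad \pi_0=\frac1\Pi,\qquad \pi_j=\frac1{\Pi-\rho_j}=\frac{p_i}{1-p_j}.$$
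Choose $h\in S$ with $\rho_h$ largest, and put
$$T_i=(c-m)\pi_0+\sum_jb_j\pi_j+\pi_h .$$
In Lemma 6 we have $q_t=\rho_k\pi_{\ell(t)}\le\rho_k\pi_h$. Therefore
$$s_k\le\rho_k\,(T_i-b_k\pi_k)\qquad\text{for every value }k. \tag{9}$$
In particular, $s_i\le T_i$ and $\rho_k\ge\max(1,s_k/T_i)$.

Let $s^*=\max_{j\in S}s_j$. If $T_i\ge s^*$, then $\Pi\ge K(T_i)+1$, and $\Pi-\rho_j\ge K(T_i)$ for $j\in S$. Thus
$$T_i\le\frac{c-m}{K(T_i)+1}+\frac m{K(T_i)},$$
and (7) gives $T_i\le T$. This applies when $s_i=s^*$, so $s^*\le T$. It follows that $T_i\le T$ for every $i\in S$, whether or not $T_i\ge s^*$.

Consequently the numbers
$$\varepsilon_j=\rho_j-\max(1,s_j/T)$$
are nonnegative. Put $E=\sum_j\varepsilon_j$, and define
$$\delta_0=\frac1{K+1}-\pi_0,\qquad \delta_j=\frac1K-\pi_j=\frac1K-\frac1{K+E-\varepsilon_j}\quad(s_j\le T). \tag{10}$$
These are nonnegative too. By (8),
$$T-T_i=D+b_i\delta_i,\qquad\text{where}\quad D=(c-m)\delta_0+\sum_{j\in S\setminus\{i\}}b_j\delta_j+\delta_h. \tag{11}$$
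Now (9) with $k=i$ says $s_i\le T-D-b_i/K$. Equivalently,
$$0\le KD\le1-z_i. \tag{12}$$

### Step 3: $z_i<1$ for every $i$

Suppose $z_i=1$, and keep the notation of Step 2. Then $D=0$, equality holds in Lemma 6 for the value $i$, and every $q_t$ equals $\pi_h=1/K$. Since $\pi_0<1/K$, we must have $m=c$. So $KT=c$ and $b_i=\beta_i=c-Ks_i$.

The set $J=S\setminus\{i\}$ is nonempty by Step 1. For each $k\in J$ we have $\delta_k=0$, which means that $\varepsilon_j=0$ for all $j\ne k$.

**Case A: $|J|\ge2$.** All $\varepsilon_j$ vanish. Hence $\rho_j=1$ and $b+e_j$ is optimal for every $j\in J$.

These bids are not exceptional. Indeed, an exceptional bid has $v=3$ and a zero entry where $\beta$ equals $1$, whereas $b+e_j$ is positive on $J$ and agrees with $\beta$ at $i$. Step 1, applied to these bids and to $a$, gives
$$g_j:=c-s_j-b_j\ge2\qquad(j\in S).$$

Choose distinct $k,l\in J$ with the two smallest multiplicities. We claim that $g_j\ge3$ for $j\in J\setminus\{k,l\}$. If such a $j$ exists, then $K\ge v-1\ge3$. Also (9) gives $b_j\le c-Ks_j$, so $g_j\ge(K-1)s_j$. Thus $g_j=2$ would force $K=3$, $v=4$ and $s_j=s_k=s_l=1$. Then $b_i=3-2s_i$ forces $s_i=b_i=1$, so $|b|\ge4=c$. This is impossible, and the claim follows.

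Take positions $t,u$ labelled $k,l$, and consider the form $Q_{tu}$ of Lemma 6 for the value $i$. Let $\omega$ be any other row of $B$, with label $j$. Then $Q_{tu}(\omega,\omega)$ is a positive multiple of the winning probability of $b-e_k-e_l+2e_j$ on the deck $s-e_i$.

By (1), this probability is positive provided $g_j\ge2$ when $j\in\{i,k,l\}$, and $g_j\ge3$ otherwise. We have verified both conditions. So $Q_{tu}$ is nondegenerate by Lemma 5, contradicting Lemma 6.

**Case B: $J=\{k\}$.** Here $\Pi=K+\rho_k$, so (4) gives
$$\frac{s_k}{\beta_i+1}=\frac{\rho_k}{K+\rho_k-1}\ge\frac1K .$$
Thus $\beta_i+1\le Ks_k=c-\beta_k$. Some $l\notin S$ therefore has $\beta_l>0$, and so $s_l<T$ and $\rho_l=1$.

Cards whose values are never named are interchangeable. For $j\notin S$ this gives $s_j/s_l=\rho_j=\max(1,s_j/T)$, which forces $s_j=s_l$. Hence $K=v-1$, the vector $\beta$ is integral, and
$$z_k=(v-2)\beta_l-1 .$$

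The bid $b+e_l$ is optimal. It has three nonzero entries, since $b_i=c-1-a_k\ge s_k$ by Step 1, so it is not exceptional. Step 2 and Case A, applied to its $k$th entry, give $z_k<1$. Therefore $v=3$, $\beta_l=1$ and $a=\beta+e_i-e_l$. This bid is exceptional, a contradiction.

### Step 4: $z_j>-3$ for every $j$

Suppose $z_j\le-3$, so that $\beta_j\ge3$. Let $U=\{k:z_k>0\}$. Since $\sum z_k=0$, Step 3 shows that $|U|\ge4$. It also shows that $\beta_k>0$ for $k\in U$. In particular, $K\ge v-1\ge4$.

Apply Step 2 with an $i\in U$ for which $a_i$ is least. The function $x\mapsto1/K-1/(K+x)$ is concave and vanishes at $0$, and $\varepsilon_i=0$. If $E>0$, (10) therefore gives $\delta_k\ge(1-\varepsilon_k/E)\delta_i$ for $k\in U$. Hence
$$\sum_{k\in U\setminus\{i\}}\delta_k\ge(|U|-2)\delta_i\ge2\delta_i,$$
which is also true if $E=0$. By the choice of $i$, we get $D\ge2b_i\delta_i$. Now (11) and (12) give $K(T-T_i)<3/2$. Consequently
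$$K(T_i-b_k\pi_k)>Ks_k-z_k-\tfrac32\qquad\text{whenever }s_k\le T. \tag{13}$$

Let $\lambda_k=K\big[\rho_k(T_i-b_k\pi_k)-s_k\big]$, which is nonnegative by (9). Using $(\Pi-\rho_k)\pi_k=1$, we find
$$\sum_k\lambda_k=K\big[(c-m)+(m-1)+\Pi\pi_h-c\big]=K\rho_h\pi_h\le\rho_h .$$
By (13), $\lambda_j>\frac32\rho_j$. Thus $h\ne j$ and $\rho_h>3/2$. Since $z_h<1$, (13) also gives $\lambda_h>\rho_h(Ks_h-\frac52)-Ks_h$. From $\lambda_h+\lambda_j\le\rho_h$ we obtain
$$\rho_h\big(Ks_h-\tfrac72\big)<Ks_h-\tfrac32 .$$
As $\rho_h>3/2$, this implies $Ks_h<15/2$. Hence $s_h=1$ and $K<15/2$.

By (8), $\sum_{k\ne h}\beta_k=m-K(T-1)\le K$. So every $k\ne h$ with $\beta_k>0$ has $0<T-s_k\le1$. All these values therefore have the same integer multiplicity, and so $\beta_k=\beta_j\ge3$. There are at least four of them in $U\cup\{j\}$. This gives $K\ge12$, a contradiction.

### Step 5: equal multiplicities

Suppose $s_i=s_j$ and $a_i\ge a_j+2$. The sequence $P(a-te_i+te_j)$, for $0\le t\le a_i-a_j$, is positive by (1) and log-concave by (2). Its two end terms equal the maximum $P(a)$, so it is constant.

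Form $Q$ from the $c\times c$ matrix of $a$ by deleting two rows labelled $i$. Let $\omega^{(k)}$ denote the row vector for label $k$. Then
$$Q(\omega^{(i)},\omega^{(i)})=Q(\omega^{(i)},\omega^{(j)})=Q(\omega^{(j)},\omega^{(j)})>0 .$$
By Lemma 4, $\omega^{(i)}-\omega^{(j)}$ lies in the kernel of $Q$. By Lemma 5 and (1), some $k\in S\setminus\{i,j\}$ has $a_k\ge c-1-s_k$.

Step 3 and (8) give $a_k<c-Ks_k+1$. Hence $(K-1)s_k<2$, so $s_k=1$ and $v=3$. In the order $k,i,j$ we now have $s=(1,n,n)$ and $a=(2n-1,2,0)$. This bid is exceptional, a contradiction.

### Step 6: exceptional bids are optimal

Let $\beta+e_i-e_l$ be exceptional, and put $b=\beta-e_l$. Then $b_i+1=2s_k$ and $b_k+1=2s_i$. By (4),
$$\frac{p_k}{1-p_i}=\frac{p_i}{1-p_k}=\frac12 .$$
Thus $p_i=p_k=p_l=1/3$, and by (3) every exceptional bid ties with $\beta$. Since $\beta$ is integral, Step 3 shows that every optimal bid is either $\beta$ or exceptional. So all of these bids are optimal. ∎

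### Consequences

*Proof of Corollary 2.* If $\beta$ is integral, the conditions $a_i<\beta_i+1$ and $|a|=|\beta|$ force $a=\beta$. This proves (a).

In (b) we have $T=s_1+s_2$, so $\beta_3=0$ and hence $a_3=0$. The winning probability is then proportional to $\binom{a_1}{s_2}\binom{c-a_1}{s_1}$. On its support, this increases, stays equal or decreases from $a_1-1$ to $a_1$ according as $a_1<x$, $a_1=x$ or $a_1>x$. ∎

*Proof of Theorem 3(a).* Inclusion–exclusion evaluates any bid in time $c^{O(1)}$:
$$c!\,P(a)=\sum_r(-1)^r(c-r)!\,[x^r]\prod_j\sum_k\binom{a_j}k\binom{s_j}k k!\,x^k .$$
Split the $n$ values with $\beta_i>0$ into $d$ classes of equal multiplicity, of sizes $n_1,\dots,n_d$. By Theorem 1, a non-exceptional optimal bid is determined up to symmetry by its class totals. The number of candidates is at most
$$\prod_g(3n_g+1)\le\min\big(4^v,(4n/d)^d\big).$$
Also $c\ge\sum\beta_i\ge(n-1)\binom d2$ and $n\le c$, so $nd^2\le8c$. Hence $(4n/d)^d\le(32c/d^3)^d\le2^{O(c^{1/3})}$. The candidates are easy to generate, since $T$ solves a quadratic equation between two consecutive multiplicities or a linear one above the largest. ∎

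**Example.** For $s=(4,4,6)$ and $m=12$, we have $\beta=(\frac{16}3,\frac{16}3,\frac43)$. Up to symmetry, Theorem 1 leaves the bids $(6,6,0)$, $(6,5,1)$ and $(5,5,2)$. The number of winning sequences of values is
$$[x^4y^4]\,(1+y)^{a_1}(1+x)^{a_2}(x+y)^{a_3}(1+x+y)^2,$$
which equals $2675$, $2655$ and $2610$ respectively. So the optimal bid has $a_3=\beta_3-4/3$.

## 5. NP-hardness

We prove Theorem 3(b) by reduction from the following NP-complete form of Partition [7, SP12]. Given positive integers $u_1,\dots,u_n$ with $n$ even, are there $w_k\in\{\pm\frac12\}$ with $\sum w_k=\sum u_kw_k=0$? Call such a vector, with an extra coordinate $w_0=0$, a *solution*.

For a large deck, $P$ is very nearly quadratic near $\beta$. We choose the proportions of the deck so that this quadratic encodes Partition. We then use the residues of the multiplicities to place its centre.

Let $L$ be the input length. Throughout this section, $C$ and the constants in $O(\cdot)$ are bounded by $2^{\operatorname{poly}(L)}$ and do not depend on the parameter $T$ chosen at the end.

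### A quadratic form

Put $U=\sum u_k$ and $\epsilon=1/(2(n+3)U)$. For a positive integer $M$ specified below, define
$$r=2+\frac1M,\qquad K=n+r,\qquad \eta_k=1+\epsilon u_k\quad(1\le k\le n),$$
$$\gamma=\sum_{k=1}^n\Big(1-\frac1{\eta_k}\Big),\qquad \eta_0=-\frac K{1-K\gamma},\qquad H=r+\sum_{k=0}^n\eta_k .$$
We have $\epsilon U/2\le\gamma\le\epsilon U\le1/(2K)$, so $-2K\le\eta_0\le-K-K^2\gamma$. Since $H=K+\epsilon U+\eta_0$, it follows that
$$-K\le H\le-\epsilon U<0 .$$

On $V=\{z\in\mathbb R^{n+1}:\sum_{k=0}^n z_k=0\}$ define
$$G(z)=\sum_{k=0}^n\eta_kz_k^2-\frac1H\Big(\sum_{k=0}^n\eta_kz_k\Big)^2=\max_{t\in\mathbb R}\Big[rt^2+\sum_{k=0}^n\eta_k(z_k-t)^2\Big]. \tag{14}$$
Let $\Lambda$ consist of the $w\in V$ with $w_0\in\mathbb Z$ and $w_1,\dots,w_n\in\mathbb Z+\frac12$. Put $G_0=\frac14\sum_{k\ge1}\eta_k$ and $\Gamma=\epsilon^2/(4(n+3))$. For $w\in\Lambda$,
$$G(w)=G_0\ \text{ if $w$ is a solution},\qquad G(w)\ge G_0+\Gamma\ \text{ otherwise}. \tag{15}$$
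Indeed, if $w_0\ne0$, taking $t=w_0$ in (14) gives $G(w)\ge G_0+r$. If $w_0=0$, then
$$G(w)=\sum_{k\ge1}\eta_kw_k^2+\frac{\epsilon^2}{|H|}\Big(\sum_{k\ge1}u_kw_k\Big)^2,$$
and (15) follows.

Neither $G_0$ nor $\Gamma$ depends on $M$, and $G(d)\le10(n+3)^3\|d\|_1^2$ for every $M$. We can therefore choose a rational $\Delta>0$, and then $M$, both of polynomial bit length, such that
$$\sqrt{G_0}+3\Delta\le\sqrt{G_0+\Gamma},\qquad G(d)\le\Delta^2\ \text{ for }d\in V\text{ with }\|d\|_1\le\frac{2n}M. \tag{16}$$

### The form is an inverse covariance

For $0\le k\le n$, let $\alpha_k=\frac K{K+1}(1-1/\eta_k)$. These numbers are positive and sum to $1$.

Let $\xi_k$ be the random vector in $\mathbb R^{n+1}$ that equals $e_l$ with probability $1/K$ for each $l\ne k$, and equals $0$ with probability $r/K$. Let $\Sigma_k$ be its covariance matrix, and put $\Sigma=K\sum_k\alpha_k\Sigma_k$. The kernel of $\Sigma_k$ is spanned by $e_k$, so $\Sigma$ is positive definite. Direct calculation gives
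$$\Sigma=\operatorname{diag}(1/\eta_k)-\frac1K\big(\mathbf 1\mathbf 1^{\mathsf T}-\alpha\mathbf 1^{\mathsf T}-\mathbf 1\alpha^{\mathsf T}\big).$$

For $z\in V$, put $t=\sum_k\eta_kz_k/H$ and $y_k=\eta_k(z_k-t)+t$. Then $\mathbf 1\cdot y=\alpha\cdot y=(K+1)t$, and so $\Sigma y=z$. Hence
$$z^{\mathsf T}\Sigma^{-1}z=z\cdot y=G(z)\qquad(z\in V). \tag{17}$$
In particular, $\sqrt G$ is a norm on $V$.

### The deck

Let $j\in V$ be an integer vector with $\|j\|=O(1)$. Let $T$ be a large integer such that $T/M$ and all $T\alpha_k/M$ are integers. Use the values $0,1,\dots,n,\infty$, with
$$s_k=T(1-\alpha_k)-j_k\quad(0\le k\le n),\qquad s_\infty=rT .$$
Then $c=KT$, $K(T)=K$ and $\mu(T)=c$. Thus for $m=c$, the numbers $T$ and $K$ are those of Section 1, and
$$\beta_k=K(T\alpha_k+j_k),\qquad\beta_\infty=0 .$$
We omit the coordinate $\infty$ from vectors that vanish there.

**Lemma 7.** *There is a rational $\theta\in V$, independent of $j$ and $T$ and computable in polynomial time, with the following property. If $T\ge C$, then for all bids $a$ with $|a|=c$, $a_\infty=0$ and $\|a-\beta\|=O(1)$,*
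$$P(a)=A_1-A_2\big(G(a-\beta-\theta)+O(T^{-1/2})\big),$$
*where $A_1$ and $A_2>0$ do not depend on $a$.*

*Proof.* This is an Edgeworth expansion. Put $z=a-\beta$. The number of winning sequences of values is the coefficient of $\prod_lx_l^{s_l}$ in $\prod_{k=0}^n\big(\sum_{l\ne k}x_l\big)^{a_k}$, where $l$ ranges over all values including $\infty$. By homogeneity we may set $x_\infty=r$. So, up to a positive factor independent of $a$, the probability $P(a)$ equals
$$\int_{[-\pi,\pi]^{n+1}}e^{-\mathrm i\sum_{l=0}^n s_l\phi_l}\prod_{k=0}^n\psi_k(\phi)^{a_k}\,d\phi,\qquad \psi_k(\phi)=\mathbb E\,e^{\mathrm i\phi\cdot\xi_k}.$$

We have $|\psi_k(\phi)|^2\le1-2rK^{-2}\sum_{l\ne k}(1-\cos\phi_l)$ and $a_0,a_1\ge T/C$. The integrand therefore has modulus at most $e^{-T\|\phi\|^2/C}$. Substitute $\phi=x/\sqrt T$ and discard the Jacobian. For $T\ge C$, the region $\|x\|>T^{1/20}$ contributes $O(T^{-3/2})$.

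Let $\kappa_q(x)$ be the sum over $k$ of $K\alpha_k$ times the $q$th cumulant of $x\cdot\xi_k$. We have $a_k=KT\alpha_k+Kj_k+z_k$ and
$$\sum_ka_k\,\mathbb E\xi_k-(s_0,\dots,s_n)=-z/K .$$
For $\|x\|\le T^{1/20}$, Taylor's theorem shows that the logarithm of the integrand is
$$-\tfrac12x^{\mathsf T}\Sigma x-\frac{\mathrm iF_1(x)}{\sqrt T}+\frac{F_2(x)}T+O\big(T^{-3/2}(1+\|x\|)^5\big),$$
where
$$F_1=\frac{z\cdot x}K+\frac{\kappa_3(x)}6,\qquad F_2=\frac{\kappa_4(x)}{24}-\frac12\sum_k(Kj_k+z_k)\,x^{\mathsf T}\Sigma_kx .$$
Thus the integrand equals
$$e^{-x^{\mathsf T}\Sigma x/2}\Big[1-\frac{\mathrm iF_1}{\sqrt T}+\frac{F_2-F_1^2/2}T+O\big(T^{-3/2}(1+\|x\|)^9\big)\Big].$$

The positive definite matrix $\Sigma$ is rational of polynomial bit length, so its eigenvalues lie in $[1/C,C]$. We may therefore extend the integral of this expression to $\mathbb R^{n+1}$ with error $O(T^{-3/2})$. Let $Z$ be a centred Gaussian vector with covariance $\Sigma^{-1}$. Since $F_1$ is odd, $P(a)$ is a positive constant times
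$$1+T^{-1}\,\mathbb E\big[F_2(Z)-\tfrac12F_1(Z)^2\big]+O(T^{-3/2}).$$

By (17), the expectation is $-(G(z)+\lambda(z))/(2K^2)$ plus a term independent of $z$, where
$$\lambda(z)=\frac K3\,\mathbb E\big[(z\cdot Z)\kappa_3(Z)\big]+K^2\sum_kz_k\operatorname{tr}(\Sigma_k\Sigma^{-1}).$$
This linear form does not depend on $j$ or $T$. Its coefficients are rational and can be computed in polynomial time from the formula for Gaussian fourth moments. Solving a rational linear system gives the unique $\theta\in V$ with $G(z)+\lambda(z)=G(z-\theta)-G(\theta)$ on $V$. ∎

### The reduction

Compute $\theta$. For $1\le k\le n$ put
$$j_k=\big\lfloor M(\tfrac12-\theta_k)\big\rfloor,\qquad d_k=\tfrac12-\theta_k-\frac{j_k}M\in\Big[0,\frac1M\Big).$$
Choose $j_0$ and $d_0$ so that $j,d\in V$. Then $\|d\|_1\le2n/M$.

Since $\beta_k\equiv j_k/M\pmod1$ and $n$ is even, the map
$$a\longmapsto w(a)=a-\beta-\theta-d$$
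is a bijection from the integer vectors with sum $c$ onto $\Lambda$. By (15), (16) and the triangle inequality,
$$\sqrt{G(a-\beta-\theta)}\ \begin{cases}\le\sqrt{G_0}+\Delta&\text{if $w(a)$ is a solution},\\[2pt] \ge\sqrt{G_0}+2\Delta&\text{otherwise}.\end{cases}$$
The values of $G$ in the two cases differ by at least $\Delta^2$.

There are $n+2\ge4$ card values, so no bid is exceptional. By Theorem 1, every optimal bid has $a_\infty=0$ and $\|a-\beta\|_\infty<3$. Every $a$ for which $w(a)$ is a solution has $\|a-\beta\|=O(1)$, and is nonnegative once $T\ge C$. So Lemma 7 applies to all these bids.

Choose $T$ so that the error term in Lemma 7 is smaller than $\Delta^2/3$. This needs only polynomially many bits, so the deck is constructed in polynomial time. If the Partition instance has a solution, then $w(a)$ is a solution for every optimal bid $a$. Given any one optimal bid, we therefore decide the instance by checking whether $w(a)$ is a solution. This proves Theorem 3(b). ∎
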